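\documentclass[11pt]{amsart}

\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dx}{\,\textnormal{d}x}
\newcommand{\dt}{\,\textnormal{d}t}
\newcommand{\ds}{\,\textnormal{d}s}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A weighted energy estimate and uniqueness]{A weighted energy estimate for the Maxwell--Stefan system and a short proof of uniqueness for bounded fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Georgiadis, Kim and Tzavaras proved that weak and renormalized solutions of the Maxwell--Stefan system are unique if their fluxes are bounded. We give a short, self-contained proof, which also yields stability in $L^2$. It consists of one quadratic energy estimate for the difference of two solutions, with a weight obtained by mollifying and shifting one of them. The concentrations may vanish. The proof uses no relative entropy, renormalization or doubling of variables, and neither the inverse nor the spectrum of the Maxwell--Stefan matrix.
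\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the Maxwell--Stefan model of a mixture of $n\ge2$ gases, each concentration gradient is balanced by friction with the other species. The concentrations $c=(c_1,\dots,c_n)$ are nonnegative and add up to one. Together with the molar fluxes $J=(J_1,\dots,J_n)$, they satisfy on $\T^3\times(0,\infty)$
\begin{gather}
\del_t c_i+\nabla\cdot J_i=0,\qquad c_i(\cdot,0)=c_i^0, \label{eq:mass}\\
-\nabla c_i=\sum_{j\ne i}\frac{c_jJ_i-c_iJ_j}{D_{ij}},\qquad \sum_{j=1}^nJ_j=0, \label{eq:MS}
\end{gather}
for $i=1,\dots,n$, where $D_{ij}=D_{ji}>0$ are constants.

Local strong solutions were obtained by Bothe \cite{Bo11} and global weak solutions by J\"ungel and Stelzer \cite{JuSt13}. Huo, J\"ungel and Tzavaras \cite{HuJuTz22} proved weak--strong uniqueness. Our subject is the theorem of Georgiadis, Kim and Tzavaras \cite[Theorem 6 and Corollary 7]{GKT}: two weak or renormalized solutions with bounded fluxes and the same initial data coincide.

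The difficulty is that concentrations may vanish, and the entropy $\sum_ic_i\ln c_i$ is singular there. In \cite{GKT}, weak solutions are shown to be renormalized, and an identity for a symmetrized relative entropy is derived by doubling the variables. The system is then rewritten for $c_i+\delta$, and four error terms are absorbed by means of a spectral gap estimate.

More recently, Geltner, Heitzinger and J\"ungel \cite{GHJ26} proved weak--strong uniqueness without positivity assumptions for a class of systems $\del_tu=\nabla\cdot(A(u)\nabla u)$ on bounded domains. This class includes the Maxwell--Stefan system, once \eqref{eq:MS} is inverted and the structural hypotheses on $A$ are checked. They use the glued entropy $h_\eps$ of Braukhoff, Raithel and Zamponi \cite{BRZ22}, prove that $h_\eps''A$ is coercive by separating small and large components, and estimate the relative entropy of $h_\eps$. Another possible route is to invert \eqref{eq:MS}, locate the spectrum as in \cite{Bo11}, and appeal to the linear theory of Petrovskii parabolic systems, for which see \cite{GaMo24}.

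We work directly with \eqref{eq:MS} and estimate
\begin{equation}\label{eq:energy}
E(t)=\frac12\int_{\T^3}\sum_{i=1}^n\frac{(c_i-\bar c_i)^2}{d_i}\dx .
\end{equation}
The key observation is that the friction operator is coercive for the weights $1/d_i$ whenever $d_i\ge\delta$ and $|d_i-c_i|\le2\delta$, where $\delta>0$ is a fixed small number. So $d$ need not be a pointwise function of the solution, and we may take $\delta$ plus a mollification of $c$ at a fixed scale. This weight is Lipschitz in space and time. Its derivatives contribute only terms of lower order, and uniqueness follows as for a linear parabolic equation.

Several ingredients have precedents. The weights $1/c_i$ form the Hessian of the entropy, a classical symmetrizer \cite{FrLa71}. The shift by $\delta$ comes from \cite{GKT}, and the idea that a regularized Hessian can remain coercive is in \cite{BRZ22}. The smallest friction coefficient is split off, as in \eqref{eq:split} below, by Canc\`es, Ehrlacher and Monasse \cite{CEM20}. Energies with mollified coefficients were used for hyperbolic equations by Colombini, De Giorgi and Spagnolo \cite{CDS79}. What we add is the coercivity for a whole range of weights (Lemma \ref{lem:coercive}) and its use in place of the relative entropy method. No result of the cited papers is needed in the proofs.

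Section \ref{sec:comparison} derives the equations for the difference of two solutions, and section \ref{sec:results} states the results. Sections \ref{sec:coercive} and \ref{sec:identity} each contain one lemma, and section \ref{sec:proof} combines them. Section \ref{sec:discussion}, which is not part of the proof, discusses the hypothesis on the fluxes.

\section{Comparison of two solutions}\label{sec:comparison}

We write $|\cdot|$ for Euclidean norms and $|a|_\infty=\max_i|a_i|$. Set
\[
\mu=\min_{i\ne j}\frac1{D_{ij}},\qquad K=2n\max_{i\ne j}\frac1{D_{ij}},\qquad b_{ij}=\frac1{D_{ij}}-\mu\ge0 .
\]
For $a\in\R^n$ and $Z\in(\R^3)^n$ define $B(a,Z)\in(\R^3)^n$ by
\[
B_i(a,Z)=\sum_{j\ne i}b_{ij}\,(a_jZ_i-a_iZ_j).
\]
The map $B$ is bilinear, and the triangle inequality gives
\begin{equation}\label{eq:Bbound}
|B(a,Z)|\le K|a|_\infty|Z| .
\end{equation}
Since $\sum_jc_j=1$ and $\sum_jJ_j=0$, we have $\sum_{j\ne i}(c_jJ_i-c_iJ_j)=J_i$. Hence \eqref{eq:MS} implies
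\begin{equation}\label{eq:split}
-\nabla c=\mu J+B(c,J).
\end{equation}
If $(\bar c,\bar J)$ is a second solution, the differences
\[
w=c-\bar c,\qquad Z=J-\bar J
\]
therefore satisfy $\del_tw_i+\nabla\cdot Z_i=0$ and
\begin{equation}\label{eq:diff}
-\nabla w=\mu Z+B(c,Z)+B(w,\bar J).
\end{equation}

Formally, the leading term in the time derivative of \eqref{eq:energy} is $\int\sum_iZ_i\cdot\nabla w_i/d_i\dx$. The last term of \eqref{eq:diff} is $O(|w|)$ when $\bar J$ is bounded. We thus need a regular weight for which $Z\mapsto\mu Z+B(c,Z)$ is coercive.

\section{Description of results}\label{sec:results}

Initial data are measurable functions with $c_i^0\ge0$ and $\sum_ic_i^0=1$. We use the two notions of solution of \cite{GKT}, in which the fluxes are written as $J_i=c_iu_i$.

\begin{definition}\label{def:weak}
We call $c$ a weak solution, with fluxes $J_i=c_iu_i$, if \eqref{eq:MS} holds almost everywhere and, for each $i$:
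\begin{itemize}
\item[(i)] $0\le c_i\le1$ and $\sum_jc_j=1$;
\item[(ii)] $\nabla\sqrt{c_i}$ and $\sqrt{c_i}\,u_i$ belong to $L^2_{\rm loc}(\T^3\times(0,\infty))$;
\item[(iii)] for all $\phi\in C_c^\infty(\T^3\times[0,\infty))$,
\begin{equation}\label{eq:weak}
\int_{\T^3}c_i^0\,\phi(x,0)\dx+\int_0^\infty\!\!\int_{\T^3}\big(c_i\,\del_t\phi+J_i\cdot\nabla\phi\big)\dx\dt=0;
\end{equation}
\item[(iv)] $c_i(\cdot,t)\to c_i^0$ in $L^1(\T^3)$ as $t\to0$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:renorm}
Renormalized solutions are defined by replacing {\rm(iii)} and {\rm(iv)} with the following requirements, for every $\beta\in C^2([0,\infty))$:
\[
\int_{\T^3}\beta(c_i^0)\,\phi(x,0)\dx+\int_0^\infty\!\!\int_{\T^3}\Big(\beta(c_i)\,\del_t\phi+J_i\cdot\nabla\big(\beta'(c_i)\phi\big)\Big)\dx\dt=0
\]
for all $\phi$ as above, and $\beta(c_i(\cdot,t))\to\beta(c_i^0)$ in $L^1(\T^3)$ as $t\to0$.
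\end{definition}

The choice $\beta(s)=s$ shows that a renormalized solution is a weak solution, so it suffices to treat the latter. Let $Q_T=\T^3\times(0,T)$. Throughout, $C$ denotes constants that depend only on $n$ and the $D_{ij}$.

\begin{theorem}\label{thm:main}
Let $T,L\in(0,\infty)$. Let $c$ and $\bar c$ be weak solutions with initial data $c^0$ and $\bar c^0$, whose fluxes satisfy $|J|\le L$ and $|\bar J|\le L$ a.e.\ in $Q_T$. Then, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:stability}
\|c(t)-\bar c(t)\|_{L^2(\T^3)}^2\le Ce^{CL^2t}\,\|c^0-\bar c^0\|_{L^2(\T^3)}^2 .
\end{equation}
\end{theorem}

Taking $c^0=\bar c^0$ and $T$ arbitrary gives the uniqueness theorem of \cite{GKT}.

\begin{corollary}\label{cor:unique}
Two weak or renormalized solutions of \eqref{eq:mass}--\eqref{eq:MS} with the same initial data, and with fluxes in $L^\infty(\T^3\times(0,\infty))$, are equal almost everywhere.
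\end{corollary}

\section{Coercivity of the friction operator}\label{sec:coercive}

For $d\in(0,\infty)^n$ and $Y,Z\in(\R^3)^n$, let $\langle Y,Z\rangle_d=\sum_iY_i\cdot Z_i/d_i$ and $|Z|_d^2=\langle Z,Z\rangle_d$. We fix once and for all
\[
\delta=\Big(\frac{\mu}{6K}\Big)^2<\frac12 .
\]

\begin{lemma}\label{lem:coercive}
Let $c\in[0,1]^n$ and $d\in[\delta,2]^n$ satisfy $|c-d|_\infty\le2\delta$. Then
\[
\langle Z,\,\mu Z+B(c,Z)\rangle_d\ge\frac\mu4|Z|^2\qquad\text{for all }Z\in(\R^3)^n .
\]
\end{lemma}

\begin{proof}
Write $B(c,Z)=B(d,Z)+B(c-d,Z)$. Pairing the terms $(i,j)$ and $(j,i)$, we find
\[
\langle Z,B(d,Z)\rangle_d=\sum_{i<j}b_{ij}\frac{|d_jZ_i-d_iZ_j|^2}{d_id_j}\ge0 .
\]
Since $\frac12|Y|^2\le|Y|_d^2\le\frac1\delta|Y|^2$ for all $Y$, the bound \eqref{eq:Bbound} gives
\[
|B(c-d,Z)|_d\le\frac{2\delta K}{\sqrt\delta}\,|Z|\le3K\sqrt\delta\,|Z|_d=\frac\mu2|Z|_d .
\]
By the Cauchy--Schwarz inequality, $\langle Z,\mu Z+B(c,Z)\rangle_d\ge\frac\mu2|Z|_d^2\ge\frac\mu4|Z|^2$.
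\end{proof}

\section{Derivation of a weighted energy identity}\label{sec:identity}

Let $c,\bar c$ be as in Theorem \ref{thm:main}, and put $w(\cdot,0)=c^0-\bar c^0$. By \eqref{eq:Bbound}, \eqref{eq:split} and $\mu\le K$,
\begin{equation}\label{eq:lip}
|\nabla c|\le2KL,\qquad|\nabla\bar c|\le2KL\qquad\text{a.e.\ in }Q_T .
\end{equation}
Fix a standard mollifier $\rho\ge0$ supported in the unit ball of $\R^3$. For $\eps>0$ let $\rho_\eps=\eps^{-3}\rho(\cdot/\eps)$, and let $f^\eps=\rho_\eps*f$ be the convolution of a periodic function $f$ in the space variable only. Testing \eqref{eq:weak} with the periodization of $\rho_\eps(x-\cdot)$ times a function of time gives
\begin{equation}\label{eq:moll}
c_i^\eps(x,t)=(c_i^0)^\eps(x)-\int_0^t\nabla\cdot J_i^\eps(x,s)\ds\qquad\text{a.e.\ in }Q_T .
\end{equation}
We identify $c_i^\eps$ with the right-hand side, which is Lipschitz on $\overline{Q_T}$, and do the same for $\bar c_i^{\,\eps}$.

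\begin{lemma}\label{lem:identity}
If $a$ is a Lipschitz function on $\overline{Q_T}$, then for each $i$ and a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:identity}
\frac12\int_{\T^3}a\,w_i^2\dx\,\Big|_0^t=\int_0^t\!\!\int_{\T^3}\Big(Z_i\cdot\nabla(aw_i)+\frac12w_i^2\,\del_ta\Big)\dx\ds .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:moll}, $\del_tw_i^\eps+\nabla\cdot Z_i^\eps=0$ a.e. Multiplying by $aw_i^\eps$ and integrating by parts gives \eqref{eq:identity} for $(w_i^\eps,Z_i^\eps)$. Let $\eps\to0$ along a sequence. As $w_i$, $\nabla w_i$ and $Z_i$ belong to $L^2(Q_T)$, their mollifications converge in that space. Also, $w_i^\eps(t)\to w_i(t)$ in $L^2(\T^3)$ for $t=0$ and for a.e.\ $t$. Hence every term passes to the limit.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Choice of the weight}
Set
\[
d_i=\delta+\rho_r*c_i,\qquad r=\frac{\delta}{2KL}.
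\]
Then $\delta\le d_i\le2$. By \eqref{eq:lip} we have $|\rho_r*c_i-c_i|\le2KLr=\delta$, so $|c-d|_\infty\le2\delta$. Thus Lemma \ref{lem:coercive} applies at almost every point of $Q_T$. Moreover, \eqref{eq:lip} and \eqref{eq:moll} give
\begin{equation}\label{eq:weight}
|\nabla d_i|\le2KL,\qquad|\del_td_i|=|\nabla\cdot(\rho_r*J_i)|\le\frac Lr\,\|\nabla\rho\|_{L^1}\le CL^2 .
\end{equation}

\subsection{Estimation of the energy}
Apply Lemma \ref{lem:identity} with $a=1/d_i$ and sum over $i$. The energy \eqref{eq:energy} satisfies $E(t)=E(0)+\int_0^t\int_{\T^3}R\dx\ds$ for a.e.\ $t$, where
\[
R=\langle Z,\nabla w\rangle_d-\sum_{i=1}^n\frac1{d_i^2}\Big(w_iZ_i\cdot\nabla d_i+\frac12w_i^2\,\del_td_i\Big).
\]
By \eqref{eq:diff}, Lemma \ref{lem:coercive} and \eqref{eq:Bbound},
\begin{equation}\label{eq:dissipation}
\langle Z,\nabla w\rangle_d=-\langle Z,\mu Z+B(c,Z)\rangle_d-\langle Z,B(w,\bar J)\rangle_d\le-\frac\mu4|Z|^2+\frac{KL}\delta|Z||w| .
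\end{equation}
Using \eqref{eq:weight} and $d_i\ge\delta$ for the other terms, and then Young's inequality, we get
\begin{equation}\label{eq:R}
R\le-\frac\mu4|Z|^2+CL|Z||w|+CL^2|w|^2\le CL^2|w|^2 .
\end{equation}
Since $\frac14\|w\|_{L^2}^2\le E\le\frac1{2\delta}\|w\|_{L^2}^2$, it follows that
\[
\|w(t)\|_{L^2}^2\le\frac2\delta\|w(0)\|_{L^2}^2+CL^2\int_0^t\|w(s)\|_{L^2}^2\ds\qquad\text{for a.e.\ }t\in(0,T).
\]
Gr\"onwall's lemma yields \eqref{eq:stability}. \qed

\section{Discussion of the hypothesis on the fluxes}\label{sec:discussion}

The proof works in every space dimension. The two flux bounds play different roles in it: the bound on $\bar J$ controls $B(w,\bar J)$, while the bound on $J$ provides a Lipschitz weight close to $c$. In view of \cite{GHJ26}, one expects the second bound to be dispensable. To remove it we do use a relative entropy. Even then, Lemma \ref{lem:coercive} avoids the gluing construction and the inversion of \eqref{eq:MS}.

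\begin{proposition}
Theorem \ref{thm:main} remains true if the hypothesis $|J|\le L$ is replaced by $J\in L^2(Q_T)$.
\end{proposition}

\begin{proof}
Now let $d_i=c_i+\delta$ and $\bar d_i=\bar c_i+\delta$, and replace $E$ by
\[
H=\sum_{i=1}^n\int_{\T^3}F(c_i,\bar c_i)\dx,\qquad F(p,q)=(p+\delta)\ln\frac{p+\delta}{q+\delta}-(p-q).
\]
The function $F$ is smooth on $[0,1]^2$, with $F=F_p=0$ for $p=q$ and $\frac12\le F_{pp}\le\frac1\delta$. Hence $\frac14\|w\|_{L^2}^2\le H\le\frac1{2\delta}\|w\|_{L^2}^2$.

For a.e.\ $t$ we have $H(t)=H(0)+\int_0^t\int_{\T^3}R\dx\ds$, where now
\begin{align*}
R&=\sum_{i=1}^n\Big(J_i\cdot\nabla\big[F_p(c_i,\bar c_i)\big]+\bar J_i\cdot\nabla\big[F_q(c_i,\bar c_i)\big]\Big)\\
&=\sum_{i=1}^n\frac1{d_i}\Big(Z_i-\frac{w_i}{\bar d_i}\bar J_i\Big)\cdot\Big(\nabla w_i-\frac{w_i}{\bar d_i}\nabla\bar c_i\Big).
\end{align*}
Indeed, \eqref{eq:moll} still holds, with $c_i^\eps$ absolutely continuous in time. It gives the identity for the mollified functions, with the first expression for $R$. We may let $\eps\to0$ along a sequence, because the fluxes and gradients converge in $L^2(Q_T)$ (note that $\nabla c\in L^2(Q_T)$ by \eqref{eq:split}), while $D^2F(c_i^\eps,\bar c_i^{\,\eps})$ converges boundedly almost everywhere. The second expression follows from $F_p=\ln(d_i/\bar d_i)$ and $F_q=1-d_i/\bar d_i$.

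Lemma \ref{lem:coercive} applies to this $d$, so \eqref{eq:dissipation} holds. The remaining terms of $R$ are at most $CL|Z||w|+CL^2|w|^2$, since $|\bar J|+|\nabla\bar c|\le CL$ and, by \eqref{eq:diff}, $|\nabla w|\le C|Z|+CL|w|$. Thus \eqref{eq:R} holds again, and Gr\"onwall's lemma concludes the proof as before.
\end{proof}

Nothing is claimed here about uniqueness when both fluxes are only square integrable, which is the regularity provided by \cite{JuSt13}.

\end{document}
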